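\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{qst}[thm]{Question}
\theoremstyle{plain}
\newtheorem*{repmain}{Theorem \ref{thm:close}}
\newtheorem*{repuniv}{Theorem \ref{thm:universal}}
\newtheorem*{repctbl}{Theorem \ref{thm:countable}}
\newcommand{\Ord}{\mathrm{Ord}}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ot}{ot}
\DeclareMathOperator{\Fix}{Fix}
\begin{document}
\title{Inner models that capture a Reinhardt embedding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
A \textit{Reinhardt embedding} is a nontrivial elementary embedding \(j:V\to V\).
By Kunen's theorem \cite{Kunen}, none exists if the Axiom of Choice holds.
Goldberg \cite{Inner} showed that Reinhardt cardinals can nevertheless be found in
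inner models with a simple description. His models are
\(N_\mu=L(P(\beta_\mu(\Ord)))\), where \(\beta_\mu(\Ord)\) is the class of
\(\mu\)-complete ultrafilters on ordinals. He asked whether one can go down as far
as \(L(P(\Ord))\).

Behind this is the inner model problem for Reinhardt cardinals: how small can an
inner model be if it inherits a Reinhardt embedding from \(V\)? This note shows
that every such model is close to \(V\).

Write \(W_\alpha=W\cap V_\alpha\). An inner model \(W\) \textit{captures} \(j\) if
\(j(W_\alpha)=W_{j(\alpha)}\) and \(j\restriction W_\alpha\in W\) for all ordinals
\(\alpha\). This is the sense in which the models \(N_\mu\) inherit Reinhardt embeddings.

\begin{repmain}
Suppose \(W\) captures a Reinhardt embedding. Then for a closed unbounded class of
cardinals \(\nu\), the following hold:
\begin{enumerate}
\item \(W\) has the \(\nu\)-approximation property.
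\item Every set of ordinals of ordertype less than \(\nu\) is covered by one in \(W\)
of ordertype less than \(\nu\).
\item Every sequence of elements of \(W\) of length less than \(\nu\) is in \(W(V_\nu)\).
\item If \(\nu\) is singular, then \(\nu\) is singular in \(W\) and \((\nu^+)^W=\nu^+\).
\end{enumerate}
Moreover, the class of sets of ordinals in \(W\) is definable over \(V\) from a set.
\end{repmain}

As a consequence, capturing one Reinhardt embedding forces a model to absorb the
large cardinals above some bound.

\begin{repuniv}
Suppose \(W\) captures a Reinhardt embedding. Then every sufficiently complete
ultrafilter on a set in \(W\) is amenable to \(W\), and so is every elementary embedding
from a limit level of \(W\) into a transitive subset of \(W\) with sufficiently large
critical point. If \(W\) is definable, it captures every Reinhardt embedding with
sufficiently large critical point.
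\end{repuniv}

It follows that Goldberg's models are optimal: if \(W\) contains every set of ordinals
and captures a Reinhardt embedding, then \(N_\mu\subseteq W\) for all large \(\mu\)
(Corollary \ref{cor:minimal}).

The approximation and cover properties are due to Hamkins \cite{Hamkins}.
The two theorems above are choiceless counterparts of Woodin's covering and
universality theorems for weak extender models \cite{SEM} and of the Laver--Woodin
theorem on the definability of grounds \cite{Laver}. Usuba \cite{Usuba} proved the
latter in ZF from a proper class of L\"owenheim--Skolem cardinals.
We assume neither such cardinals nor a supercompact cardinal, and \(W\) need not
satisfy any form of choice. Our substitute for these hypotheses is a counting device
from \cite{Inner} and \cite{Measurable}, isolated in Lemma \ref{lma:jump}.

By Theorem \ref{thm:close}, a capturing model has, up to a set, all countable sets
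of ordinals. Our last theorem shows that these behave quite unlike single ordinals.
Each ordinal is fixed by some iterate of any given Reinhardt embedding, but a
countable set can be moved by all embeddings with small critical point at once.

\begin{repctbl}
Suppose \(j:V_{\kappa+1}\to V_{\kappa'+1}\) is elementary with critical point \(\kappa\).
Then there is a countable set \(s\subseteq\kappa'\), definable from \(j\), such that for all
limit ordinals \(\theta\geq\kappa'\), every elementary \(k:V_\theta\to V_\theta\) with
\(k(s)=s\) is the identity on \(V_\kappa\).
\end{repctbl}

These results fall short of answering Goldberg's question about \(L(P(\Ord))\).
They reduce its inner model form to the approximation property for \(L(P(\Ord))\)
(Corollary \ref{cor:lpord}), which we leave undecided. We also do not determine the
consistency strength of the uniformly supercompact and \(\Ord\)-supercompact
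cardinals discussed in \cite{Inner}. For recent work on \(L(P(\Ord))\) in the presence
of a supercompact cardinal, see Duncan, Goldberg, and Karagila \cite{DGK}.

\subsection{Preliminaries}
We work in NBG without the Axiom of Choice. For a set \(X\), let \(\aleph(X)\) be the
least ordinal that does not inject into \(X\). Let \(\aleph^*(X)\) be the least ordinal
that is not the image of a subset of \(X\). If \(W\) is an inner model, then
\(W(V_\nu)=\bigcup_\gamma L(W_\gamma\cup V_\nu)\) is the least inner model
including \(W\) and \(V_\nu\).

If \(W\) captures \(j\), then \(j\) is a cofinal \(\Sigma_0\)-elementary embedding of
\((V,\in,W)\) into itself. It therefore preserves each first-order formula over this
structure \cite[Proposition 5.1]{Kanamori}. In particular, \(j\) fixes every ordinal
definable in \((V,\in,W)\) without parameters. We use this without further comment.

We quote two results.

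\begin{thm}[Goldberg \cite{Measurable}]\label{thm:collection}
Suppose there is a Reinhardt embedding. Then there is a proper class of regular
cardinals. Moreover, for each ordinal \(\eta\) there is an ordinal \(\gamma\) such that for
any sequence \(\langle A_\xi:\xi<\eta\rangle\) of nonempty sets, some set that injects into
\(V_\gamma\) meets every \(A_\xi\).
\end{thm}

\begin{thm}[Goldberg {\cite[Lemma 2.1 and the proof of Theorem 2.2]{Inner}}]\label{thm:goldberg}
Suppose there is a Reinhardt embedding. Then for all sufficiently large \(\mu\), the set
\(\beta_\mu(\delta)\) of \(\mu\)-complete ultrafilters on any ordinal \(\delta\) is
wellorderable, and \(N_\mu\) captures every Reinhardt embedding with critical point
above \(\mu\).
\end{thm}

\section{Capturing models are close to \(V\)}
In the lemmas of this section, \(j\) is a Reinhardt embedding with critical point
\(\kappa\), and \(W\) is an inner model that captures \(j\).

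\begin{lma}\label{lma:jump}
Suppose \(F:\Ord\to\Ord\) is definable in \((V,\in,W)\) from parameters fixed by \(j\).
Then there are arbitrarily large \(\nu\) with \(F(\nu)<j(\nu)\).
\end{lma}
\begin{proof}
Let \(\delta_0\) be any of the arbitrarily large fixed points of \(j\). Set
\(\delta_{\xi+1}=\max(\delta_\xi,F(\delta_\xi))+1\), and take suprema at limits.
By elementarity,
\(j(\delta_\kappa)=\delta_{j(\kappa)}\geq\delta_{\kappa+1}>F(\delta_\kappa)\).
\end{proof}

Call \(\sigma\in W\) \textit{\(\nu\)-small} if in \(W\) there is a surjection from a subset
of \(W_\nu\) onto \(\sigma\). A set \(A\subseteq W\) is \textit{\(\nu\)-approximated} if
\(A\cap\sigma\in W\) for every \(\nu\)-small \(\sigma\). We say \(W\) has the
\textit{\(\nu\)-approximation property} if every \(\nu\)-approximated set belongs to \(W\).
This property persists when \(\nu\) is increased.

\begin{lma}\label{lma:approx}
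\(W\) has the \(\nu\)-approximation property for some \(\nu\).
\end{lma}
\begin{proof}
Otherwise, let \(F(\nu)\) be the least \(\alpha\) such that some \(\nu\)-approximated
\(A\subseteq W_\alpha\) is not in \(W\). Fix \(\nu\) with \(\alpha=F(\nu)<j(\nu)\), and
fix such a set \(A\). Then \(j(A)\) is \(j(\nu)\)-approximated. The function
\(j\restriction W_\alpha\in W\) witnesses that \(j[W_\alpha]\) is \(j(\nu)\)-small.
Hence \(j(A)\cap j[W_\alpha]\in W\). The preimage of this set under
\(j\restriction W_\alpha\) is \(A\), so \(A\in W\), a contradiction.
\end{proof}

\begin{lma}\label{lma:cover}
For every \(\eta\) there is a \(\nu\) such that each set of ordinals of ordertype at most
\(\eta\) is contained in a set of ordinals in \(W\) of ordertype less than \(\nu\).
\end{lma}
\begin{proof}
Let \(\eta\) be the least counterexample. Then \(\eta\) is a limit ordinal and
\(j(\eta)=\eta\). Let \(\nu_0\) be the least ordinal that works for all \(\beta<\eta\),
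so that \(j(\nu_0)=\nu_0\).

For each \(\nu\), take the least \(\alpha\) such that some \(s\subseteq\alpha\) of ordertype
at most \(\eta\) has no cover in \(W\) of ordertype less than \(\nu\), and put
\(F(\nu)=\aleph^*(P(\alpha)\times\nu_0)\). Fix \(\nu\geq\nu_0\) with \(F(\nu)<j(\nu)\),
together with the corresponding \(\alpha\) and \(s\). Then \(\ot(s)=\eta\). Let
\[t=\bigcup\{j(c):c\in W,\ c\subseteq\alpha,\ \ot(c)<\nu_0\}.\]
Since \(W\) captures \(j\), we have \(t\in W\). Each \(j(c)\) has ordertype less than
\(\nu_0\), so \(\ot(t)<F(\nu)<j(\nu)\).

For \(\beta<\eta\), let \(s_\beta\) consist of the first \(\beta\) elements of \(s\).
The set \(j(s)\) has ordertype \(\eta\), and \(j(s_\beta)\) consists of its first
\(j(\beta)\geq\beta\) elements. Thus \(j(s)=\bigcup_{\beta<\eta}j(s_\beta)\).
Each \(s_\beta\) is contained in one of the sets \(c\) above, so \(j(s)\subseteq t\).
But by elementarity, \(j(s)\) has no cover in \(W\) of ordertype less than \(j(\nu)\).
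\end{proof}

\begin{lma}\label{lma:closure}
For every \(\eta\) there is a \(\nu\) such that each function \(s:\eta\to W\) belongs to
\(W(V_\nu)\).
\end{lma}
\begin{proof}
Let \(\eta\) be the least counterexample, and let \(\nu_0\) be the least ordinal that
works for all \(\beta<\eta\). Again \(\eta\) is a limit ordinal, and \(j\) fixes \(\eta\)
and \(\nu_0\). Let \(F(\nu)=\alpha+\omega\), where \(\alpha\geq\max(\eta,\nu_0)\) is least
such that some \(s:\eta\to W_\alpha\) is not in \(W(V_\nu)\). Fix \(\nu\) with
\(F(\nu)<j(\nu)\), and fix such an \(s\). Put \(W'=W(V_{j(\nu)})\).
By elementarity \(j(s)\notin W'\). On the other hand, \(s\) and
\(j\restriction V_{\nu_0}\) belong to \(V_{j(\nu)}\), and hence to \(W'\).

Each \(s\restriction\beta\) with \(\beta<\eta\) is in \(W(V_{\nu_0})\). So there are an
ordinal \(\gamma\) and a limit ordinal \(\zeta\) such that all of them belong to
\(L_\zeta(X)\), where \(X=W_\gamma\cup V_{\nu_0}\).
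Every element of \(L_\zeta(X)\) is definable over \(L_\zeta(X)\) from \(X\), finitely many
elements of \(X\), and finitely many ordinals below \(\zeta\). Its image under \(j\) has
the same definition over \(L_{j(\zeta)}(j(X))\) from the images of these parameters.
Now \(X\), \(j(X)=W_{j(\gamma)}\cup V_{\nu_0}\), \(j\restriction X\), and
\(j\restriction\zeta\) all belong to \(W'\). Therefore
\(j\restriction L_\zeta(X)\in W'\). It follows that
\[j(s)=\bigcup_{\beta<\eta}j(s\restriction\beta)\in W',\]
a contradiction.
\end{proof}

Covering alone does not give the agreement on successors, since a successor cardinal
of \(W\) might be singular in \(W\). The next lemma deals with this. Compare Goldberg's
proof in \cite{Measurable} that there is a proper class of regular cardinals.

\begin{lma}\label{lma:successor}
For each regular \(\mu\), there are only boundedly many infinite cardinals \(\delta\) of \(W\)
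such that \((\delta^+)^W\) has cofinality \(\mu\) in \(V\).
\end{lma}
\begin{proof}
Let \(\mu\) be the least counterexample, so \(j(\mu)=\mu\). Given \(\nu\), take the least
such \(\delta\geq\nu\), put \(\gamma=(\delta^+)^W\), and let \(S\) be the set of functions
from \(\delta\) to \(\gamma\) in \(W\). Set \(F(\nu)=\aleph^*(S)\), and fix \(\nu\) with
\(F(\nu)<j(\nu)\).

Since \(\cf(\gamma)=\mu\) and \(j[\mu]\) is cofinal in \(j(\mu)\), we have
\(j(\gamma)=\sup j[\gamma]\). Each nonzero ordinal below \(\gamma\) is the range of a
function in \(S\). Hence
\[j(\gamma)=\bigcup_{\xi<j(\delta)}X_\xi,\qquad\text{where }X_\xi=\{j(f)(\xi):f\in S\}.\]
The sequence \(\langle X_\xi:\xi<j(\delta)\rangle\) is in \(W\), and
\(\ot(X_\xi)<F(\nu)<j(\delta)\) for every \(\xi\). So in \(W\) there is a surjection from a
subset of \(j(\delta)\times j(\delta)\) onto \(j(\gamma)\). This is impossible, because
\(j(\gamma)=(j(\delta)^+)^W\).
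\end{proof}

The usual proof of ground model definability constructs a cover common to two models
by a transfinite sequence of choices. In the next proof, \(j\) supplies that cover.

\begin{lma}\label{lma:definable}
The class of sets of ordinals in \(W\) is definable over \(V\) from a set.
\end{lma}
\begin{proof}
A \(\nu\)-small set of ordinals has ordertype less than \(\aleph^*(V_\nu)\). So by Lemma
\ref{lma:approx}, there is a least infinite \(\eta\) with the following property: a set of
ordinals \(A\) is in \(W\) whenever \(A\cap b\in W\) for all sets of ordinals \(b\in W\) with
\(\ot(b)<\eta\). Let \(\gamma\) be the least ordinal given by Theorem
\ref{thm:collection} for \(\eta\). Let \(\mu>\max(\gamma,\eta)\) be the least cardinal
such that:
\begin{itemize}
\item \(\cf(\mu)\geq\eta\);
\item \(\aleph^*(V_\alpha)<\mu\) for all \(\alpha<\mu\);
\item each set of ordinals of ordertype less than \(\mu\) has a cover in \(W\) of
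ordertype less than \(\mu\).
\end{itemize}
Such a cardinal exists, since the last two conditions hold on a closed unbounded
class and there are regular cardinals above \(\eta\). The ordinals \(\eta\), \(\gamma\),
and \(\mu\) are fixed by \(j\).

Call a family \(\mathcal A\subseteq P(\theta)\) \textit{good} if:
\begin{itemize}
\item[(a)] \(\mathcal A\) is closed under finite intersections;
\item[(b)] each subset of \(\theta\) of ordertype less than \(\mu\) is contained in a member
of \(\mathcal A\) of ordertype less than \(\mu\);
\item[(c)] if \(A\subseteq\theta\) and \(A\cap b\in\mathcal A\) for all \(b\in\mathcal A\)
with \(\ot(b)<\eta\), then \(A\in\mathcal A\).
\end{itemize}
For every \(\theta\), the family \(P(\theta)\cap W\) is good.

We claim that there is a \(\nu\) such that for all \(\theta\) and all good
\(\mathcal A_0,\mathcal A_1\subseteq P(\theta)\), each \(a\subseteq\theta\) with
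\(\ot(a)<\eta\) is contained in a member of \(\mathcal A_0\cap\mathcal A_1\) of ordertype
less than \(\nu\). Suppose not. Let \(F(\nu)=\aleph^*(P(\theta)\times\mu)\), where \(\theta\)
is least at which the claim fails for \(\nu\). Fix \(\nu\) with \(F(\nu)<j(\nu)\), along with
a counterexample \((\theta,\mathcal A_0,\mathcal A_1,a)\) at this least \(\theta\). Let
\[\sigma=\bigcup\{j(c):c\subseteq\theta,\ \ot(c)<\mu\}.\]
Then \(j(a)\subseteq\sigma\) and \(\ot(\sigma)<F(\nu)<j(\nu)\). We will contradict the
elementarity of \(j\) by showing that \(\sigma\in j(\mathcal A_i)\) for \(i=0,1\).

The family \(j(\mathcal A_i)\) is good, so we may use (c). Fix \(b\in j(\mathcal A_i)\) with
\(\ot(b)<\eta\). For \(\beta\in b\cap\sigma\), consider the least ordertype of a set
\(c\subseteq\theta\) with \(\beta\in j(c)\). Since \(\cf(\mu)\geq\eta\), these ordertypes
all lie below some \(\zeta<\mu\). By the choice of \(\gamma\), there is a family
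\(\mathcal C\) of subsets of \(\theta\), each of ordertype less than \(\zeta\), such that
\(\mathcal C\) injects into \(V_\gamma\) and
\(b\cap\sigma\subseteq\bigcup_{c\in\mathcal C}j(c)\). The set \(\bigcup\mathcal C\) is the
image of a subset of \(V_\gamma\times\zeta\), so its ordertype is less than \(\mu\). By (b),
it is contained in some \(c'\in\mathcal A_i\) of ordertype less than \(\mu\). Now
\(b\cap\sigma\subseteq j(c')\subseteq\sigma\), and so
\(b\cap\sigma=b\cap j(c')\in j(\mathcal A_i)\). This proves the claim.

Fix \(\nu\) as in the claim, and let \(p=P(\nu)\cap W\). Say that a good family
\(\mathcal A\) \textit{agrees with \(p\)} if for each \(\sigma\in\mathcal A\) with
\(\ot(\sigma)<\nu\), the subsets of \(\sigma\) in \(\mathcal A\) are exactly those whose
image under the transitive collapse of \(\sigma\) lies in \(p\). The family
\(P(\theta)\cap W\) agrees with \(p\).

Suppose \(\mathcal A_0,\mathcal A_1\subseteq P(\theta)\) are good and agree with \(p\), and
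let \(A\in\mathcal A_0\). Given \(b\in\mathcal A_1\) with \(\ot(b)<\eta\), choose
\(\sigma\in\mathcal A_0\cap\mathcal A_1\) with \(b\subseteq\sigma\) and \(\ot(\sigma)<\nu\).
The set \(A\cap\sigma\) is in \(\mathcal A_0\), and hence in \(\mathcal A_1\). Therefore
\(A\cap b\in\mathcal A_1\). By (c), \(A\in\mathcal A_1\), and by symmetry
\(\mathcal A_0=\mathcal A_1\). So \(P(\theta)\cap W\) is the unique good family on \(\theta\)
that agrees with \(p\). This defines it, uniformly in \(\theta\), from \(\eta\), \(\mu\),
\(\nu\), and \(p\).
\end{proof}

\begin{thm}\label{thm:close}
Suppose \(W\) captures a Reinhardt embedding. Then for a closed unbounded class of
cardinals \(\nu\), the following hold:
\begin{enumerate}
\item \(W\) has the \(\nu\)-approximation property.
\item Every set of ordinals of ordertype less than \(\nu\) is covered by one in \(W\)
of ordertype less than \(\nu\).
\item Every sequence of elements of \(W\) of length less than \(\nu\) is in \(W(V_\nu)\).
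\item If \(\nu\) is singular, then \(\nu\) is singular in \(W\) and \((\nu^+)^W=\nu^+\).
\end{enumerate}
Moreover, the class of sets of ordinals in \(W\) is definable over \(V\) from a set.
\end{thm}
\begin{proof}
Let \(\nu\) be an uncountable cardinal above the bound from Lemma \ref{lma:approx} that
is closed under the functions giving the least bounds in Lemmas \ref{lma:cover},
\ref{lma:closure}, and \ref{lma:successor}. Such cardinals form a closed unbounded
class, and they satisfy (1), (2), and (3).

If \(\nu\) is singular, then (2) shows that it is singular in \(W\). The cofinality of
\((\nu^+)^W\) in \(V\) is not below \(\nu\), by Lemma \ref{lma:successor}. It is not equal
to \(\nu\), since \(\nu\) is singular. Hence \((\nu^+)^W\geq\nu^+\), and equality follows.
The final statement is Lemma \ref{lma:definable}.
\end{proof}

Read from the point of view of \(W\), the theorem limits the outer models to which a
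Reinhardt embedding of \(W\) can be extended. For example, by (2), it cannot be extended
to an outer model in which unboundedly many regular cardinals of \(W\) have countable
cofinality.

\begin{thm}\label{thm:universal}
Suppose \(W\) captures a Reinhardt embedding. Then there is an ordinal \(\nu\) with the
following properties.
\begin{enumerate}
\item If \(U\) is an ultrafilter on a set \(X\in W\) and \(U\) is closed under intersections
indexed by \(V_\nu\), then \(U\cap W\in W\).
\item Suppose \(\alpha>\nu\) is a limit ordinal, \(N\subseteq W\) is a transitive set, and
\(k:W_\alpha\to N\) is elementary with critical point above \(\nu\). Then
\(k\restriction x\in W\) for all \(x\in W_\alpha\).
\item If \(W\) is definable from a set \(q\), then \(W\) captures every Reinhardt embedding
whose critical point exceeds \(\nu\) and the rank of \(q\).
\end{enumerate}
\end{thm}
\begin{proof}
Let \(\nu\) be such that \(W\) has the \(\nu\)-approximation property, and let \(\sigma\)
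be \(\nu\)-small.

For (1), each \(A\in\sigma\cap P(X)\) determines a set in \(U\), namely \(A\) or
\(X\setminus A\). Choose a point \(y\) in the intersection of these sets. Then
\(U\cap\sigma=\{A\in\sigma\cap P(X):y\in A\}\in W\). So \(U\cap W\) is
\(\nu\)-approximated.

For (2), an induction on rank shows that \(k\) fixes every element of \(W\) of rank at
most \(\nu\). The set \(\tau=\{y\in x:\exists z\ (y,z)\in\sigma\}\) is \(\nu\)-small. Let
\(f\in W\) map some \(D\subseteq W_\nu\) onto \(\tau\). Then \(f\in W_\alpha\), and
\[k\restriction\tau=\{(f(d),k(f)(d)):d\in D\}\in W.\]
Hence \((k\restriction x)\cap\sigma=(k\restriction\tau)\cap\sigma\in W\). So
\(k\restriction x\) is \(\nu\)-approximated.

For (3), such an embedding \(k\) fixes \(q\), so \(k(W_\alpha)=W_{k(\alpha)}\) for all
\(\alpha\). Now apply (2) to \(k\restriction W_\alpha\) for arbitrarily large limit
ordinals \(\alpha\).
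\end{proof}

\begin{cor}\label{cor:minimal}
If \(W\) contains every set of ordinals and captures a Reinhardt embedding, then
\(N_\mu\subseteq W\) for all sufficiently large \(\mu\).
\end{cor}
\begin{proof}
Take \(\nu\) as in Theorem \ref{thm:universal}, and let \(\mu\geq\aleph(P(V_\nu))\).
Suppose \(U\in\beta_\mu(\delta)\) and \(\langle A_y:y\in V_\nu\rangle\) is a family of sets
in \(U\). The map \(\xi\mapsto\{y:\xi\in A_y\}\) on \(\delta\) has a wellorderable range
contained in \(P(V_\nu)\). This range has size less than \(\mu\), so the map is constant on
some \(B\in U\). Each \(A_y\) meets \(B\) and therefore contains \(B\). Thus \(U\) is closed
under intersections indexed by \(V_\nu\), and so \(U=U\cap W\in W\).

Since \(W\) contains every set of ordinals, it follows that \(W\) computes
\(\beta_\mu(\delta)\) correctly. Equipped with its amenable classes, \(W\) is a model of
NBG with a Reinhardt embedding. By Theorem \ref{thm:goldberg} applied there, for all
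large \(\mu\), every \(\beta_\mu(\delta)\) is wellorderable in \(W\). So is
\(\bigcup_{\xi<\delta}\beta_\mu(\xi)\), which injects into
\(\delta\times\beta_\mu(\delta)\) in \(W\). Every subset of \(\beta_\mu(\Ord)\) is therefore
coded over \(W\) by a set of ordinals, and so belongs to \(W\).
\end{proof}

\begin{cor}\label{cor:lpord}
Suppose there is a proper class of Reinhardt cardinals. The following are equivalent:
\begin{enumerate}
\item \(L(P(\Ord))\) captures some Reinhardt embedding.
\item \(L(P(\Ord))\) has the \(\nu\)-approximation property for some \(\nu\).
\item \(L(P(\Ord))\) captures every Reinhardt embedding with sufficiently large
critical point.
\item \(L(P(\Ord))=N_\mu\) for all sufficiently large \(\mu\).
\end{enumerate}
\end{cor}
\begin{proof}
Lemma \ref{lma:approx} shows that (1) implies (2). The proof of Theorem
\ref{thm:universal} uses only the approximation property, so (2) implies (3).
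Clearly (3) implies (1). Each \(N_\mu\) contains every set of ordinals, since ordinals are
coded by principal ultrafilters. So (1) implies (4) by Corollary \ref{cor:minimal}.
Finally, (4) implies (1) by Theorem \ref{thm:goldberg}.
\end{proof}

\section{Countable sets of ordinals}
The argument of this section combines two earlier ideas. One is Suzuki's use of a least
critical point \cite{Suzuki}. The other is Goldberg's observation that an embedding
fixing the Ketonen rank of an ultrafilter fixes almost every point \cite{Measurable}.
We use a variant of the Ketonen rank that requires no form of choice.

Fix an elementary \(j:V_{\kappa+1}\to V_{\kappa'+1}\) with critical point \(\kappa\).
Recall that for \(\alpha<\kappa\), no function from \(V_\alpha\) to \(\kappa\) is cofinal,
and \(\aleph^*(V_\alpha)<\kappa\). By elementarity the same is true of \(\kappa'\).

Suppose \(D\) is an ultrafilter on an ordinal \(\gamma\). For \(g,h:\gamma\to\Ord\), write
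\(g<_Dh\) if \(g(\xi)<h(\xi)\) for \(D\)-almost all \(\xi\). If \(<_D\) is wellfounded below
\(h\), let \(\|h\|_D\) be the rank of \(h\). To compute it, one need only consider
functions that are pointwise at most \(h\). Define by recursion
\[f(\gamma)=\sup\{\|f\restriction\gamma\|_D+1:
D\text{ is an ultrafilter on }\gamma\text{ and }\|f\restriction\gamma\|_D\text{ exists}\}.\]
For such an ultrafilter \(D\) on \(\gamma\), put \(r(D)=\|f\restriction\gamma\|_D\).
An induction shows that \(f[\kappa]\subseteq\kappa\) and \(f(\kappa)<\kappa'\).
If \(\theta\geq\kappa'\) is a limit ordinal, then \(V_\theta\) correctly computes
\(f\restriction(\kappa+1)\) and the values of \(r\) at ultrafilters on \(\kappa\).
For an embedding \(e\), let \(\Fix(e)\) be the set of ordinals fixed by \(e\).

\begin{lma}\label{lma:rank}
Suppose \(\theta\geq\kappa'\) is a limit ordinal and \(e:V_\theta\to V_\theta\) is elementary.
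Let \(D\) be an ultrafilter on \(\kappa\) such that \(r(D)\) exists. If \(e\) fixes \(\kappa\)
and \(r(D)\), then \(e(D)=D\) and \(\Fix(e)\cap\kappa\in D\).
\end{lma}
\begin{proof}
Let \(E=e(D)\), so that \(r(E)=e(r(D))=r(D)\). Suppose that the set
\(B=\kappa\setminus\Fix(e)\) is in \(E\). For \(\gamma\in B\), the set
\(D_\gamma=\{A\subseteq\gamma:\gamma\in e(A)\}\) is an ultrafilter on \(\gamma\).
The map \(g\mapsto e(g)(\gamma)\) shows that \(\|g\|_{D_\gamma}\) exists for all
\(g:\gamma\to\kappa\).

For \(g:\kappa\to\kappa\), define \(g^*(\gamma)=\|g\restriction\gamma\|_{D_\gamma}\) for
\(\gamma\in B\), and \(g^*(\gamma)=0\) for the other \(\gamma<\kappa\). If \(g<h\) on a set
\(A\in D\), then \(A\cap\gamma\in D_\gamma\) for every \(\gamma\in e(A)\cap B\). So
\(g<_Dh\) implies \(g^*<_Eh^*\). By the definition of \(f\), we have
\((f\restriction\kappa)^*(\gamma)<f(\gamma)\) for all \(\gamma\in B\). Therefore
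\[r(D)\leq\|(f\restriction\kappa)^*\|_E<\|f\restriction\kappa\|_E=r(E),\]
a contradiction.

Thus \(\Fix(e)\cap\kappa\in E\). For \(A\in D\) we have \(e(A)\cap\Fix(e)\subseteq A\), and
so \(A\in E\). Hence \(D=E\).
\end{proof}

\begin{thm}\label{thm:countable}
Suppose \(j:V_{\kappa+1}\to V_{\kappa'+1}\) is elementary with critical point \(\kappa\).
Then there is a countable set \(s\subseteq\kappa'\), definable from \(j\), such that for all
limit ordinals \(\theta\geq\kappa'\), every elementary \(k:V_\theta\to V_\theta\) with
\(k(s)=s\) is the identity on \(V_\kappa\).
\end{thm}
\begin{proof}
Let \(\rho_0=\kappa\). Given \(\rho_n<\kappa'\), let
\[D_n=\{A\subseteq\kappa:\rho_n\in j(A)\}\qquad\text{and}\qquad\rho_{n+1}=r(D_n).\]
The map \(g\mapsto j(g)(\rho_n)\) shows that \(r(D_n)\) exists, and
\(\rho_{n+1}<f(\kappa)<\kappa'\). Put \(s=\{\rho_n:n<\omega\}\).

Let \(\mathcal E\) be the set of nontrivial elementary embeddings
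\(i:V_\kappa\to V_\kappa\) such that \(\Fix(i)\in D_n\) for all \(n\). Suppose \(k(s)=s\).
Since \(s\) is countable, \(k[s]=s\), and so \(k\) fixes each \(\rho_n\). By Lemma
\ref{lma:rank}, \(k\restriction V_\kappa\) is either the identity or a member of
\(\mathcal E\). It therefore suffices to show that \(\mathcal E\) is empty.

If it is not, take \(i\in\mathcal E\) with the least possible critical point \(c\).
Then \(e=j(i)\) is an elementary embedding from \(V_{\kappa'}\) to itself with critical
point \(j(c)=c\). Since \(\Fix(i)\in D_n\), we have \(\rho_n\in j(\Fix(i))=\Fix(e)\) for all
\(n\). So \(e\) fixes \(\kappa\) and each \(r(D_n)\). By Lemma \ref{lma:rank}, it fixes each
\(D_n\), and hence the sequence \(\langle D_n:n<\omega\rangle\). But \(c\) is definable in
\(V_{\kappa'}\) from \(\kappa\) and this sequence. Thus \(e(c)=c\), a contradiction.
\end{proof}

For Reinhardt embeddings \(j\) and \(k\), write
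\(k(j)=\bigcup_\alpha k(j\restriction V_\alpha)\) and
\(\kappa_\omega(j)=\sup_nj^n(\crit(j))\).

\begin{cor}\label{cor:commute}
If \(j\) and \(k\) are Reinhardt embeddings and \(\crit(k)<\kappa_\omega(j)\), then
\(k(j)\neq j\).
\end{cor}
\begin{proof}
Let \(\kappa=\crit(j)\), and choose \(n\) with \(j^n(\kappa)>\crit(k)\). Apply Theorem
\ref{thm:countable} to the embedding \(j^n(j\restriction V_{\kappa+1})\), whose critical
point is \(j^n(\kappa)\). The resulting set \(s\) is definable from \(j\) and \(n\).
If \(k(j)=j\), then \(k(s)=s\). Restricting \(k\) to \(V_\theta\) for a large limit ordinal
\(\theta\) fixed by \(k\) now gives a contradiction.
\end{proof}

\section{Questions}
Lemma \ref{lma:closure} gives a bound that depends on the length of the sequence.
We do not know whether a single bound suffices.
\begin{qst}
Suppose \(W\) captures a Reinhardt embedding. Is there an ordinal \(\nu\) such that every
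set of ordinals belongs to \(W(V_\nu)\)?
\end{qst}
By Corollary \ref{cor:lpord}, a positive answer to the next question would answer
Goldberg's question, relative to a proper class of Reinhardt cardinals.
\begin{qst}
If there is a proper class of Reinhardt cardinals, must \(L(P(\Ord))\) have the
\(\nu\)-approximation property for some \(\nu\)?
\end{qst}
Corollary \ref{cor:commute} leaves one case open.
\begin{qst}
Can there be Reinhardt embeddings \(j\) and \(k\) with \(\kappa_\omega(j)<\crit(k)\) and
\(k(j)=j\)?
\end{qst}

\end{document}
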